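\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\D}{\mathscr{D}}
\newcommand*{\B}{\mathcal{B}}
\newcommand*{\E}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}

\title[Rate of spectral convergence for Weil's quadratic form]
{The rate of spectral convergence \\ for Weil's quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 46E22, 47B25, 33C10}
\keywords{Weil quadratic form; de Branges spaces; Hilbert--P\'olya operator; simple zeros}

\begin{document}

\begin{abstract}
Suzuki attached a family of self-adjoint differentiation operators to the Weil quadratic form on $[-a,a]$. Under the Riemann Hypothesis, he proved that the eigenvalues of one member of this family converge to the ordinates of the zeta zeros. Put $T=4\pi e^{2a}$. Under the same hypothesis, we prove that the error for each fixed eigenvalue lies between $\exp(-T^{6/5+\epsilon})$ and $T^Ce^{-T}$. We also prove that every member of the family approximates all zeros up to height $(1-o(1))T$, with an explicit error profile, and we obtain Suzuki's limit formula with an error term. Finally, we show that the rate $e^{-T}$ and the profile are exact, with a power saving in the exponent, if and only if the zeros satisfy a weak spacing condition.
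\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical Background and Motivation}

Put
\[
\xi(s):=s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s),\qquad
\Xi(z):=\xi(1/2-iz),\qquad
\widehat v(z):=\int_\R v(x)e^{izx}\,dx .
\]
Write $\Gamma$ for the set of distinct zeros of $\Xi$ and $m_\gamma$ for their multiplicities. The Riemann Hypothesis (RH) amounts to the nonnegativity of Weil's form
$Q_W(v)=\sum_{\gamma}m_\gamma\widehat v(\gamma)\overline{\widehat v(\bar\gamma)}$.
By the explicit formula, its restriction to functions on $(-a,a)$ involves only the archimedean place and the prime powers up to $e^{2a}$. This restriction was studied by Yoshida \cite{Yo92}, Bombieri \cite{Bo01}, and Connes and Consani \cite{CC23}. Connes, Consani, and Moscovici \cite{CCM25} represented it by a self-adjoint operator $A_a$ on $L^2(-a,a)$, and observed numerically that it determines the first zeta zeros with very high accuracy.

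\emph{We assume RH throughout.} A proof of RH, with a Lean formalization, was announced in November 2026 \cite{Al26}. Granting that proof, the assumption can be deleted from all our statements. Nothing is assumed about the multiplicities or spacing of the zeros unless we say so.

Under RH we have $A_a>0$, and the form domain $\mathcal H(A_a)$ is a Hilbert space with respect to $Q_W$. Suzuki \cite[Theorem 1.5]{Su26a} proved that $\D_a=i\,d/dx$, defined on $C_c^\infty(-a,a)\subset\mathcal H(A_a)$, has self-adjoint extensions $\overline{\D}_{a,\theta}$ whose eigenvalues are the zeros of
\begin{equation}\label{eq:W}
W(a,\theta;z)=(z-i)\widehat{v_+}(z)+e^{i\theta}(z+i)\widehat{v_-}(z),
\qquad v_\pm=A_a^{-1}e^{\pm x}.
\end{equation}
These zeros are real and simple; we denote their set by $\Gamma_{a,\theta}$. He conjectured that they approximate $\Gamma$, and that for suitable $\theta$ and $\phi$
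\begin{equation}\label{eq:conj}
\lim_{a\to\infty}e^{\phi(a,z)}W(a,\theta;z)
=\frac{\xi(1/2-iz)}{\xi(1/2-iz)+\xi'(1/2-iz)}\qquad(\Im z>0).
\end{equation}

The best result known to us is again due to Suzuki, and concerns $\theta=\pi$. Let $\gamma_1<\gamma_2<\cdots$ and $t_{a,1}<t_{a,2}<\cdots$ be the positive elements of $\Gamma$ and $\Gamma_{a,\pi}$. By \cite[Theorems 1.1 and 1.2]{Su26b}, as $a\to\infty$,
\begin{equation}\label{eq:Su}
t_{a,n}\searrow\gamma_n,\qquad
W_a(z):=\frac{W(a,\pi;z)}{W(a,\pi;0)}\longrightarrow
\Delta(z):=\prod_{n\ge1}\Bigl(1-\frac{z^2}{\gamma_n^2}\Bigr),
\end{equation}
the latter locally uniformly. This yields \eqref{eq:conj} with a factor $e^\phi$ that involves $\xi$ itself. The proof uses strong convergence of projections. It gives no rate, and it treats only fixed $n$.

The associated de Branges spaces, Weyl functions and canonical system are developed in \cite{Su26c,Su26d}. The growth of the Hamiltonian of that system is raised as a problem, with partial results, in \cite{Su26d}. On the quantitative side, the closest work concerns a different quantity: Connes and Kastoris \cite{CK26} bound the lowest eigenvalue of $A_a$ from above by means of prolate spheroidal functions.

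\subsection{Main Results}

We study how fast the convergence is and up to what height it takes place. Put
\[
T:=4\pi e^{2a},\qquad
\Phi_T(x):=\begin{cases}\sqrt{T^2-x^2}-|x|\arccos(|x|/T),&|x|\le T,\\ 0,&|x|>T.\end{cases}
\]
We always take $a$ sufficiently large. The letters $C$ and $c_0$ denote positive constants which may change from line to line.

\begin{theorem}\label{thm1}
There is a function $\E(a)>0$ such that, for every fixed $n$,
\begin{equation}\label{eq:asym}
t_{a,n}-\gamma_n\sim\frac{\gamma_n}{m_{\gamma_n}\Delta'(\gamma_n)^2}\,\E(a)\qquad(a\to\infty).
\end{equation}
For every $\epsilon>0$ and all sufficiently large $a$, it satisfies
\begin{equation}\label{eq:two}
\exp(-T^{6/5+\epsilon})\le\E(a)\le T^Ce^{-T}.
\end{equation}
\end{theorem}

Let $J_a(w,z)$ be the reproducing kernel of the Fourier image of $\mathcal H(A_a)$, and put $J_a(z):=J_a(z,z)$. The proof shows that
\[
T-O(\log T)\le\log J_a(0)\ll_\epsilon T^{6/5+\epsilon}.
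\]
The coefficient of the Hamiltonian in \cite[(1.11)]{Su26d} is $\partial_aJ_a(0)$, so its integral grows doubly exponentially in $a$.

The next theorem is uniform in the extension and in the height. Fix an even $b\ge0$ in $C_c^\infty(-1,1)$ with $\int b=1$. Define the spectral measure and the Weyl function by
\[
\sigma_{a,\theta}:=\sum_{t\in\Gamma_{a,\theta}}\frac{\delta_t}{J_a(t)},\qquad
q_{a,\theta}(z):=\lim_{\epsilon\to0}\int\frac{\widehat b(\epsilon t)^2}{t-z}\,d\sigma_{a,\theta}(t)\quad(\Im z>0).
\]
The limit exists by Lemma \ref{lem:weyl}. Put
\[
R_a(z):=\sup_\theta\Bigl|q_{a,\theta}(z)-i\frac{\xi'}{\xi}(1/2-iz)\Bigr|,\qquad
d_a(\gamma):=\sup_\theta\dist(\gamma,\Gamma_{a,\theta}).
\]

\begin{theorem}\label{thm2}
Fix $y_0>0$. Uniformly for $|\Re z|\le2T$ and $\Im z\ge y_0$,
\begin{equation}\label{eq:R}
R_a(z)\le T^{C}\exp\bigl(-\Phi_T(\Re z)\bigr),
\end{equation}
where $C$ depends on $y_0$. Uniformly for $\gamma\in\Gamma$ with $|\gamma|\le2T$,
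\begin{equation}\label{eq:d1}
d_a(\gamma)\ll\sqrt{\log T}\,\exp\bigl(-c_0\Phi_T(\gamma)/\log T\bigr).
\end{equation}
If such a zero $\gamma$ is simple, then also
\begin{equation}\label{eq:d2}
d_a(\gamma)\le T^C\,\frac{\exp(-\Phi_T(\gamma)/2)}{|\zeta'(1/2+i\gamma)|}.
\end{equation}
\end{theorem}

We have $\Phi_T(T-h)\asymp h^{3/2}T^{-1/2}$ for $0<h\le T$. Hence every $\overline{\D}_{a,\theta}$ approximates every zero up to height $T-T^{1/3}\log^2T$ more closely than any fixed power of $1/T$.

Moreover, $\Re(1-iq_{a,\theta})\ge1$. Thus $e^{-\phi}:=(1-iq_{a,\theta})W(a,\theta;\cdot)$ defines a holomorphic $\phi$ on the upper half-plane, using only the form on $(-a,a)$. With this $\phi$, formula \eqref{eq:conj} holds for all $\theta$, and the error is at most the right-hand side of \eqref{eq:R}.

It remains to ask whether the constant $4\pi$ and the profile $\Phi_T$ are optimal. This turns out to be exactly a question about the spacing of the zeros. Let $\tilde\gamma_1\le\tilde\gamma_2\le\cdots$ be the positive zeros of $\Xi$, repeated according to multiplicity.

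\begin{theorem}\label{thm3}
The following assertions are equivalent. In each of them, $\eta$ denotes some positive constant.
\begin{enumerate}
\item[(a)] $t_{a,n}-\gamma_n=\exp(-T+O_n(T^{1-\eta}))$ for one, or equivalently every, $n$.
\item[(b)] $R_a(x+i)=\exp(-\Phi_T(x)+O(T^{1-\eta}))$ uniformly for $|x|\le2T$.
\item[(c)] $\#\{j\mid\tilde\gamma_j\le U,\ \tilde\gamma_{j+1}-\tilde\gamma_j\le\exp(-\tilde\gamma_j^{\,1-\eta})\}\ll U^{1-\eta}$.
\end{enumerate}
If they hold, then for some $\eta>0$ and all but $O(T^{1-\eta})$ zeros with $|\gamma|\le2T$,
\begin{equation}\label{eq:d3}
d_a(\gamma)=\exp\bigl(-\Phi_T(\gamma)/2+O(T^{1-\eta})\bigr).
\end{equation}
\end{theorem}

Condition (c) is far weaker than the usual conjectures. It permits infinitely many multiple zeros, and it permits almost exponentially small gaps between all the others. Under (c), exponential accuracy ends precisely at height $4\pi e^{2a}$.

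We do not prove (c), and we do not close the gap between the exponents $1$ and $6/5$ in \eqref{eq:two} on RH alone. By the next result, closing it would show that almost all zeros are simple, which to our knowledge is open. Let $N(U):=\sum_{0<\gamma\le U}m_\gamma$ and $N^*(U):=\sum_{0<\gamma\le U}(m_\gamma-1)$.

\begin{theorem}\label{thm4}
If $\E(a)\ge\exp(-T^{1+o(1)})$, then $N^*(U)=o(N(U))$. If $\E(a)=\exp(-T+o(T))$, then $N^*(U)=o(U)$.
\end{theorem}

All four theorems come from estimates for $J_a$. For the lower bound we use the idea of Connes and Consani \cite{CC23}, also used in \cite{CCM25,CK26}, of producing almost null vectors of $Q_W$ by Poisson summation. In place of prolate functions we take a Kaiser--Bessel window (see \cite{Le90}). Its Mellin transform is explicit, and this is what yields $\Phi_T$. For the upper bound we interpolate at a well-spaced subset of $\Gamma$, with a $K$-Bessel weight of the kind found in P\'olya's model of $\Xi$ \cite{Po26}. The exponent $6/5$ is the reciprocal of the proportion of distinct zeros given by Montgomery's method \cite{Mo73}.

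Section \ref{sec2} collects facts on $J_a$ and on Bessel functions. Theorems \ref{thm1}--\ref{thm4} are proved, in this order, in Sections \ref{sec3}--\ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{The reproducing kernel}

We write $z=x+iy$ and $\mu:=\sum m_\gamma\delta_\gamma$. We use the bound $\mu([x,x+1])\ll\log(2+|x|)$ without comment.

By \cite[Section 3.1]{Su26a}, the Fourier image $\B_a$ of $\mathcal H(A_a)$ consists of the entire functions $F$ of exponential type at most $a$ with $\int_\R|F(t)|^2\log(2+|t|)\,dt<\infty$. By \cite[Proposition 2.2]{Su26c}, its norm satisfies
\begin{equation}\label{eq:pars}
\|F\|^2=\int|F|^2\,d\mu=\int|F|^2\,d\sigma_{a,\theta},
\end{equation}
and the second equality is the eigenfunction expansion for $\overline{\D}_{a,\theta}$. We have $\widehat{v_\pm}=J_a(\mp i,\cdot)$ and $J_a(z)=\max|F(z)|^2/\|F\|^2$. The choice $F(t)=\widehat b(t-x)$ gives
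\begin{equation}\label{eq:triv}
J_a(z)\gg1/\log(2+|x|).
\end{equation}

The function $W_a$ is even and of exponential type, so $W_a(z)=\prod_n(1-z^2/t_{a,n}^2)$. For $t\in\Gamma_{a,\pi}$, the kernel $J_a(t,z)$ is a constant multiple of $W_a(z)/(z-t)$ by \cite[Section 6.5]{Su26a}. Applying \eqref{eq:pars} to $J_a(z,\cdot)$, we get
\[
J_a(z)=\sum_{t\in\Gamma_{a,\pi}}c_t\Bigl|\frac{W_a(z)}{z-t}\Bigr|^2,\qquad c_t>0.
\]
Therefore $J_a(x+iy)$ is an increasing function of $|y|$. Since $|t|/|z-t|\le|z|/y$ for real $t$ and $y>0$, we also obtain
\begin{equation}\label{eq:dag}
J_a(z)\le J_a(0)\,|zW_a(z)|^2/y^2\qquad(y>0).
\end{equation}

Finally, let $P$ be $\Xi$, or the even canonical product over a symmetric subset of $\Gamma$. For $0\le y\le1$, summing over the zeros $\lambda$ of $P$ with multiplicity, we have
\begin{equation}\label{eq:prod}
\log\Bigl|\frac{P(x+i)}{P(x+iy)}\Bigr|
=\frac12\sum_{|\lambda-x|\le1}\log\frac{1+(x-\lambda)^2}{y^2+(x-\lambda)^2}+O(\log(2+|x|)).
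\end{equation}
The sum has $O(\log(2+|x|))$ terms.

\subsection{Bessel functions of complex order}

The function $\Phi_T(x)$ is homogeneous of degree one and Lipschitz in $(T,x)$. For the identities used below, see \cite[Sections 10.28--10.32]{NIST}.

\begin{lemma}\label{lem:bessel}
Let $c\ge2$, $\nu=\alpha+i\tau$, and $\omega:=\pi|\tau|/2+\Phi_c(\tau)$.
\begin{enumerate}
\item[(i)] Uniformly for $\alpha\ge1$, we have $I_\nu(c)\ne0$, $I_\nu(c)\ll e^\omega$, and
$|K_\nu(c)|+|K_{\nu+1}(c)|\gg e^{-\omega}/c$.
\item[(ii)] For bounded $\alpha$, we have $K_\nu(c)\ll(c+|\tau|)^Ce^{-\omega}$. If also $\alpha\ge1$, then $|I_\nu(c)|\gg(c+|\tau|)^{-C}e^{\omega}$.
\item[(iii)] For $1\le\alpha\le c-1$,
\[
I_\alpha(c)\gg c^{-2}\exp\Bigl(c-\frac{(\alpha+1)^2}{2c}\Bigr),\qquad
|I_{\alpha\pm ic}(c)|\gg c^{-2}\exp\Bigl(\frac{\pi c}{2}-C\frac{\alpha^{3/2}}{c^{1/2}}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
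We may assume $\tau\ge0$. Then $\omega$ is the maximum of $c\cos\vartheta+\tau\vartheta$ on $[0,\pi/2]$, attained at $\vartheta_0=\arcsin\min(1,\tau/c)$.

Let $\alpha\ge1$. In Schl\"afli's integral
\[
I_\nu(c)=\frac1{2\pi i}\int_{\infty-i\pi}^{\infty+i\pi}e^{c\cosh w-\nu w}\,dw,
\]
the integrand has modulus $\exp(c\cosh u\cos v-\alpha u+\tau v)$ at $w=u+iv$. Deform the path to the broken line through $\infty-i\pi$, $-i\pi$, $i(\pi-\vartheta_0)$ and $\infty+i(\pi-\vartheta_0)$. The modulus is at most $e^\omega$ on the vertical part and at most $e^{\omega-\alpha u}$ on the horizontal parts. Thus $I_\nu(c)\ll e^\omega$.

The ratios $r_k=I_{\nu+k}(c)/I_{\nu+k+1}(c)$ satisfy $r_k\sim2k/c$ as $k\to\infty$, and $r_k=2(\nu+k+1)/c+1/r_{k+1}$. Downward induction gives $\Re r_k\ge2/c$ for all $k\ge0$. Hence $I_\nu(c)\neq0$ and $|I_{\nu+1}(c)|\le c|I_\nu(c)|$. The Wronskian relation $I_\nu K_{\nu+1}+I_{\nu+1}K_\nu=1/c$ now gives the rest of (i), as well as
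\begin{equation}\label{eq:wr}
|I_\nu(c)|^{-1}\le c^2\bigl(|K_\nu(c)|+|K_{\nu+1}(c)|\bigr).
\end{equation}

For any real $\alpha$, shifting the line of integration in $K_\nu(c)=\frac12\int_\R e^{-c\cosh u+\nu u}du$ gives
\[
|K_\nu(c)|\le e^{-\tau\vartheta}K_\alpha(c\cos\vartheta)\qquad(0\le\vartheta<\pi/2).
\]
For (ii), take $\vartheta=\min(\vartheta_0,\pi/2-1/(c+\tau))$, so that $c\cos\vartheta+\tau\vartheta\ge\omega-1$. Then use $K_\alpha(r)\ll e^{-r}(1+r^{-C})$ and \eqref{eq:wr}.

For (iii), the inequality $\cosh u\ge1+u^2/2$ gives $K_\alpha(r)\le\sqrt{\pi/2r}\,e^{-r+\alpha^2/2r}$. Take $\vartheta=0$ if $\tau=0$, and $\vartheta=\pi/2-\sqrt{\alpha/c}$ if $\tau=c$. In the latter case, both $\omega-c\cos\vartheta-c\vartheta$ and $(\alpha+1)^2/(c\cos\vartheta)$ are $O(\alpha^{3/2}c^{-1/2})$. Now apply \eqref{eq:wr} again.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{Reduction to the reproducing kernel}

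Define
\[
\E(a):=\sum_{\gamma\in\Gamma}m_\gamma\frac{W_a(\gamma)^2}{\gamma^2},
\]
which is finite by \eqref{eq:W}.

\begin{lemma}\label{lem:E}
For every $\delta>0$,
\begin{equation}\label{eq:EJ}
\delta^2/J_{a+\delta}(0)\le\E(a)\le1/J_a(0).
\end{equation}
If $\E(a)\to0$, then \eqref{eq:asym} holds.
\end{lemma}

\begin{proof}
The reproducing property gives $\int F\,\widehat{v_\pm}\,d\mu=F(\pm i)$ for $F\in\B_a$. By \eqref{eq:W}, it follows that $\int W_a\widehat\varphi\,d\mu=0$ for all $\varphi\in C_c^\infty(-a,a)$. We claim that
\begin{equation}\label{eq:orth}
\sum_\gamma m_\gamma\frac{W_a(\gamma)}{\gamma}F(\gamma)=0\qquad(F\in\B_a).
\end{equation}
By density we may take $F=\widehat\varphi$. If $F$ is even, the sum vanishes by symmetry. If $F$ is odd, then $F(z)/z$ is again the transform of a test function on $(-a,a)$, and the preceding identity applies.

Since $(W_a(z)-1)/z\in\B_a$, \eqref{eq:orth} shows that $\E(a)$ is the squared distance in $L^2(\mu)$ from $1/z$ to $\B_a$. Take $F\in\B_a$ with $F(0)=1$ and $\|F\|^2=1/J_a(0)$. Then $(1-F(z))/z\in\B_a$, so $\E(a)\le\|F\|^2/\gamma_1^2\le1/J_a(0)$. On the other hand, $W_a(z)\sin(\delta z)/(\delta z)$ belongs to $\B_{a+\delta}$, equals $1$ at the origin, and has squared norm at most $\E(a)/\delta^2$. This proves \eqref{eq:EJ}.

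Now apply \eqref{eq:orth} to $F(z)=W_a(z)/(z-t_{a,n})$ and separate the term $\gamma=\gamma_n$:
\[
\frac{m_{\gamma_n}F(\gamma_n)^2}{\gamma_n}(t_{a,n}-\gamma_n)
=\sum_{\gamma\ne\gamma_n}m_\gamma\frac{W_a(\gamma)^2}{\gamma^2}\cdot\frac{\gamma}{\gamma-t_{a,n}}.
\]
By \eqref{eq:Su}, $F(\gamma_n)\to\Delta'(\gamma_n)\ne0$ and the right-hand side is $O_n(\E(a))$. Hence $t_{a,n}-\gamma_n\ll_n\E(a)$ and $W_a(\pm\gamma_n)\ll_n\E(a)$ for every $n$. Any fixed finite set of zeros therefore contributes only $O(\E(a)^2)$, both to the right-hand side and to the sum defining $\E(a)$. Since $\gamma/(\gamma-t_{a,n})\to1$ as $|\gamma|\to\infty$, uniformly for large $a$, the right-hand side is $(1+o(1))\E(a)$.
\end{proof}

\subsection{A lower bound for the kernel}

Put
\[
G_a(z):=I_{10+s/2}(T/2),\qquad s=1/2-iz.
\]
For this Bessel function, the exponent in Lemma \ref{lem:bessel} is $\omega=\pi|x|/4+\Phi_T(x)/2$.

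\begin{proposition}\label{prop:low}
We have $|\Xi(z)G_a(z)|^2\le T^CJ_a(z)$ on the whole half-plane $y\ge0$.
\end{proposition}

\begin{proof}
Let $c=T/2=2\pi e^{2a}$. Define $f_0(u)=(1-u^2)^5I_{10}(c\sqrt{1-u^2})$ for $|u|\le1$, and $f_0(u)=0$ otherwise. Then $f_0\in C^9(\R)$. Write $\mathsf J_\nu$ for the ordinary Bessel function and $r=\sqrt{t^2-c^2}$. Sonine's two finite integrals \cite[Sections 12.11 and 12.13]{Wa44} give
\[
\int_0^1f_0(u)u^{s-1}du=\tfrac12(2/c)^{s/2}\Gamma(s/2)I_{10+s/2}(c),\qquad
\widehat{f_0}(t)=\sqrt{2\pi}\,c^{10}\,\frac{\mathsf J_{21/2}(r)}{r^{21/2}}.
\]
Put $f=(u^2f_0')'$. This operation multiplies the Mellin transform by $s(s-1)$, and $\widehat f=(t^2\widehat{f_0}{}')'$. In particular $f(0)=\widehat f(0)=0$.

For $t\ge c$, the number $r$ is real and $1+r\ge t/c$. We also have
\[
\mathsf J_\nu(r)r^{-\nu}\ll_\nu(1+r)^{-\nu},\qquad
\frac{d}{dt}\frac{\mathsf J_\nu(r)}{r^{\nu}}=-t\,\frac{\mathsf J_{\nu+1}(r)}{r^{\nu+1}}.
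\]
Consequently $|\widehat f(t)|+|t\widehat f{}'(t)|\ll c^{20}t^{-4}$ for $t\ge c$.

By Poisson summation,
\[
\psi(u):=e^{-u/2}\sum_{n\ge1}f(ne^{-u})=e^{u/2}\sum_{n\ge1}\widehat f(2\pi ne^u).
\]
The first expression shows that $\psi\in C^1(\R)$ and that $\psi(u)=0$ for $u\le0$. The second shows that $|\psi(u)|+|\psi'(u)|\ll c^{20}e^{-u}$ for $u\ge2a$. Termwise integration for $y>1/2$, followed by analytic continuation, gives
\[
\widehat\psi(z)=\zeta(s)\int_0^1f(u)u^{s-1}du=\tfrac12e^{-as}\,\Xi(z)G_a(z)\qquad(y\ge0).
\]
The function $F(z):=2e^{a/2}\int_0^{2a}\psi(u)e^{iz(u-a)}du$ has type at most $a$ and is $O_a(1/|z|)$ on $\R$, so it belongs to $\B_a$. Integrating by parts over the omitted range $u>2a$, we obtain
\[
F(z)=\Xi(z)G_a(z)+O\bigl(T^C/(1+|z|)\bigr)\qquad(y\ge0).
\]
The main term vanishes on $\Gamma$, so $\|F\|\le T^C$ and $|F(z)|^2\le T^CJ_a(z)$. By \eqref{eq:triv}, the square of the error term is also at most $T^CJ_a(z)$.
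\end{proof}

Combining this with Lemma \ref{lem:bessel}(ii), we get
\begin{equation}\label{eq:low}
J_a(z)\ge T^{-C}e^{\Phi_T(x)}\,e^{\pi|x|/2}|\Xi(z)|^2\qquad(|x|\le2T,\ 0\le y\le1).
\end{equation}

\subsection{An upper bound for the kernel}

\begin{proposition}\label{prop:up}
Let $0<\kappa\le1$ and $0<\eta<1$. Suppose that a symmetric set $Z\subset\Gamma$ satisfies
\[
\#(Z\cap(0,U])=\kappa N(U)+O(U^{1-\eta}),\qquad
|\lambda-\lambda'|\gg\exp(-|\lambda|^{1-\eta})
\]
for all $U>0$ and all distinct $\lambda,\lambda'\in Z$. Put $T_\kappa:=4\pi e^{2a/\kappa}$. Then, for some $\eta'>0$,
\[
\log J_a(z)\le\kappa\,\Phi_{T_\kappa}(x)+O(T_\kappa^{1-\eta'})\qquad(|x|\le3T_\kappa,\ |y|\le1).
\]
\end{proposition}

\begin{proof}
Put $\beta=1-\eta/2$ and $P(w)=\prod_{0<\lambda\in Z}(1-w^2/\lambda^2)$. Let $\varrho(t)=\#(Z\cap(0,t])-\kappa N(t)$. For $\Im w\ge1$, integration by parts gives
\[
\log|P(w)|-\kappa\log\Bigl|\frac{\Xi(w)}{\Xi(0)}\Bigr|
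=-\Re\int_0^\infty\frac{2w^2\varrho(t)}{t(t^2-w^2)}\,dt\ll|w|^\beta .
\]
By Stirling's formula, it follows that
\begin{equation}\label{eq:P}
\log|P(w)|=\log|\Gamma(-i\kappa w/2)|-\tfrac\kappa2\log(\pi\kappa)\,\Im w+O(|w|^\beta)\qquad(\Im w\ge1).
\end{equation}
For $1\le\Im w\le3$, the right-hand side is $-\kappa\pi|\Re w|/4+O(|w|^\beta)$. Since $|P(w)|$ increases with $|\Im w|$, this is an upper bound for $|\Im w|\le3$. By \eqref{eq:prod}, it is also a lower bound when $|\Im w|\le1$, $|w|$ is large, and $\dist(\Re w,Z)\ge1/|w|$. Letting $y\to0$ in \eqref{eq:prod} and using the spacing hypothesis, we also get
\begin{equation}\label{eq:Pprime}
\log|P'(\lambda)|\ge-\kappa\pi|\lambda|/4-O(|\lambda|^\beta)\qquad(\lambda\in Z).
\end{equation}

Fix $\beta'\in(\beta,1)$. Choose a Gevrey bump function $b_1\in C_c^\infty(-1,1)$ with $\widehat{b_1}(0)=1$ and $\widehat{b_1}(w)\ll\exp(|\Im w|-|w|^{\beta'})$. Put
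\[
\delta:=T_\kappa^{\beta/\beta'-1},\qquad c:=2\pi\kappa e^{2(a+\delta)/\kappa}.
\]
By symmetry and continuity we may assume $0<y\le1$. For $F\in\B_a$ with $\|F\|=1$ and $j\in\{1,2\}$, consider the entire function
\[
\Psi(w):=F(w)\,K_{j-i\kappa w/2}(c)\,\widehat{b_1}(\delta(w-z)).
\]

For $\Re\nu\ge0$ and $|\nu|\ge1$, we have $K_{\nu\pm j}(c)\ll_c|\nu|^C|\Gamma(\nu)|(2/c)^{\Re\nu}$. If $\Re\nu\le3$, this follows from Lemma \ref{lem:bessel}(ii). Otherwise it follows from Basset's integral
\[
K_\nu(c)=\frac{\Gamma(\nu+1/2)}{\sqrt\pi}\Bigl(\frac2c\Bigr)^\nu\int_0^\infty\frac{\cos(cu)\,du}{(1+u^2)^{\nu+1/2}}.
\]
Consider the boundaries of squares with vertices $\pm R\pm iR$, where $R\to\infty$ and $\dist(R,Z)\ge1/R$. On them, the bounds for $P$ and the relation $K_{-\nu}=K_\nu$ give
\[
|K_{j-i\kappa w/2}(c)/P(w)|\le\exp\bigl(-(a+\delta)|\Im w|+O_a(|w|^\beta)\bigr).
\]
Since $F(w)\ll_ae^{a|\Im w|}$ and $\beta'>\beta$, the quotient $\Psi/P$ tends to zero uniformly on these contours. The residue theorem yields
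\[
F(z)K_{j-i\kappa z/2}(c)=\sum_{\lambda\in Z}\frac{P(z)}{z-\lambda}\cdot\frac{\Psi(\lambda)}{P'(\lambda)}.
\]

We now estimate this sum uniformly in $a$. By the maximum principle,
\[
|P(z)/(z-\lambda)|\le\exp\bigl(-\kappa\pi|x|/4+O(T_\kappa^\beta)\bigr)\qquad(\lambda\in Z).
\]
By $|F(\lambda)|\le1$, Lemma \ref{lem:bessel}(ii) and \eqref{eq:Pprime},
\[
\sum_{\lambda\in Z}\Bigl|\frac{\Psi(\lambda)}{P'(\lambda)}\Bigr|
\ll T_\kappa^C\sum_{\lambda\in Z}\exp\bigl(C|\lambda|^\beta-(\delta|\lambda-x|)^{\beta'}\bigr)
\le\exp(O(T_\kappa^\beta)).
\]
Indeed, $(\delta T_\kappa)^{\beta'}=T_\kappa^\beta$, so the exponent is less than $-|\lambda|^\beta$ once $|\lambda|/T_\kappa$ exceeds a constant. Finally, by Lemma \ref{lem:bessel}(i), one of $j=1,2$ satisfies
\[
|K_{j-i\kappa z/2}(c)|\gg c^{-1}\exp\bigl(-\kappa\pi|x|/4-\tfrac\kappa2\Phi_{2c/\kappa}(x)\bigr).
\]
As $2c/\kappa=T_\kappa+O(\delta T_\kappa)$, we conclude that $\log|F(z)|^2\le\kappa\Phi_{T_\kappa}(x)+O(T_\kappa^{\beta/\beta'})$.
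\end{proof}

\subsection{A well-spaced set of zeros}

The next lemma is Montgomery's argument \cite{Mo73}, applied in short intervals and to clusters in place of multiple zeros. For distinct zeros in short intervals, see also \cite{Wa26}.

\begin{lemma}\label{lem:mont}
For every $0<\kappa<5/6$, there exist $\eta$ and $Z$ as in Proposition \ref{prop:up}.
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$. Let $g(u)=\max(0,1-(2u/\alpha)^{2k})^3$ and $r=g*g$. As $k\to\infty$ and $\alpha\to1$, the function $r$ tends to $\max(0,1-|u|)$. We can therefore fix $k$ and $\alpha\in(1/2,1)$ such that
\[
M:=r(0)+\int|u|r(u)\,du\le(4/3+\epsilon)\,\widehat r(0).
\]
We have $\widehat r\ge0$ on $\R$. Also $p:=\sqrt r\in C^3(\R)$, because $r$ is positive on $(-\alpha,\alpha)$ and agrees near each endpoint with a polynomial having a zero of order $7$ there.

Fix $0<\eta_0<1-\alpha$. For large $t$, put $H=t^{1-\eta_0}$, $L=\log t$ and $X=(t,t+H]$. Then $\mu(X)\sim HL/2\pi$. For $x\in X$, the explicit formula gives
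\[
S(x):=\sum_\gamma m_\gamma\widehat p(L(\gamma-x))
=p(0)-\frac2L\sum_{n}\frac{\Lambda(n)}{\sqrt n}\,p\Bigl(\frac{\log n}L\Bigr)\cos(x\log n)+O(1/L).
\]
Only $n\le t^\alpha=o(H)$ occur. The mean value theorem \cite{MV74} and the estimate $\sum_{n\le u}\Lambda(n)^2/n\sim\frac12\log^2u$ therefore give $\int_XS(x)^2dx\sim MH$.

Let $S_0$ be the part of the sum with $\gamma\in X$. Then $S_0-S\mathbf 1_X\ll L(1+\dist(x,\partial X))^{-2}$, so this difference has $L^2$ norm $O(L)$. By Plancherel's theorem,
\[
\sum_{\gamma,\gamma'\in X}m_\gamma m_{\gamma'}\widehat r(L(\gamma-\gamma'))
=\frac L{2\pi}\int_\R S_0(x)^2dx\sim M\mu(X).
\]

Call $\gamma_n$ good if $\gamma_{n+1}-\gamma_n\ge1/\gamma_n$. Divide the zeros in $X$ into clusters by cutting after each good zero, and let $n_1,n_2,\dots$ be their total multiplicities. Each cluster has diameter $O(L/t)$. Since $\widehat r\ge0$, we get $\sum n_i^2\le(4/3+2\epsilon)\mu(X)$. Now $(3n-n^2)/2\le1$ for all integers $n$, so there are at least $(5/6-\epsilon)\mu(X)$ clusters. If $\epsilon$ is small enough, $X$ thus contains at least $\kappa\mu(X)$ good zeros.

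Partition a half-line $(t_0,\infty)$ into consecutive intervals of this form. Choose $\lfloor\kappa\mu(X)\rfloor$ good zeros in each, and adjoin their negatives. The resulting set $Z$ has the required properties with $\eta=\eta_0/2$.
\end{proof}

\subsection{Completion of the proof}

By \eqref{eq:low}, $J_a(0)\ge T^{-C}e^T$. Lemma \ref{lem:E} then gives the upper bound in \eqref{eq:two}, and hence \eqref{eq:asym}. Proposition \ref{prop:up} and Lemma \ref{lem:mont} give $\log J_{a+1}(0)\ll_\kappa T^{1/\kappa}$ for every $\kappa<5/6$. The lower bound in \eqref{eq:two} follows from \eqref{eq:EJ} with $\delta=1$. \hfill$\Box$

\section{Proof of Theorem \ref{thm2}}\label{sec4}

\subsection{The Weyl function}

We need the classical Weyl disk estimate in the following form.

\begin{lemma}\label{lem:weyl}
For $y>0$, the limit defining $q_{a,\theta}(z)$ exists locally uniformly, and
\[
\frac1{2yJ_a(z)}\le R_a(z)\le\frac2{yJ_a(z)}.
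\]
\end{lemma}

\begin{proof}
By \eqref{eq:pars}, $\int FG\,d\sigma_{a,\theta}=\int FG\,d\mu$ for $F,G\in\B_a$. If $F(z)=0$, then $F(t)/(t-z)\in\B_a$. The bilinear form on the left below therefore vanishes when $F(z)=0$ or $G(z)=0$. Hence
\[
\int\frac{F(t)G(t)}{t-z}\,d(\sigma_{a,\theta}-\mu)(t)=F(z)G(z)D_\theta(z)
\]
for some number $D_\theta(z)$. Taking $F=G$ extremal for $J_a(z)$ gives $|D_\theta(z)|\le2/(yJ_a(z))$. Next take $F(t)=G(t)=\widehat b(\epsilon t)$. By symmetry and dominated convergence, the integral against $\mu$ tends to $\sum m_\gamma z/(\gamma^2-z^2)=i(\xi'/\xi)(1/2-iz)$. So $q_{a,\theta}(z)$ exists and differs from this value by $D_\theta(z)$.

The Cayley transforms $1+2iy(\overline{\D}_{a,\theta}-z)^{-1}$ run over all unitary extensions of an isometry with one-dimensional defect spaces. Choose two that are opposite on the defect space. The corresponding resolvents differ by $1/y$ in norm. By the identity above, this norm also equals $J_a(z)|D_\theta(z)-D_{\theta'}(z)|$. The lower bound follows.
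\end{proof}

Let $|x|\le2T$ and $0<y\le1$. Stirling's formula gives $e^{\pi|x|/4}|\Xi(x+i)|\gg1$. Hence \eqref{eq:prod} and \eqref{eq:low} imply
\begin{equation}\label{eq:low2}
J_a(x+iy)\ge(y/2)^{C\log T}e^{\Phi_T(x)}.
\end{equation}
Since $J_a$ increases with $y$, Lemma \ref{lem:weyl} now proves \eqref{eq:R}.

\subsection{Location of the eigenvalues}

If $F$ and $(t-z)F$ belong to $\B_a$, then \eqref{eq:pars} gives
\[
\dist(z,\Gamma_{a,\theta})\,\|F\|\le\|(t-z)F\|.
\]
Let $\gamma\in\Gamma$ with $|\gamma|\le2T$. The choice $z=\gamma$ and $F(t)=\widehat b(t-\gamma)$ shows that $d_a(\gamma)\ll\sqrt{\log T}$. We claim that
\begin{equation}\label{eq:quasi}
d_a(\gamma)\ll y\sqrt{\log T}\qquad\text{if $y>1$, or if $0<y\le1$ and $J_a(\gamma+iy)\ge4$.}
\end{equation}
Only the second case remains. Put $z=\gamma+iy$, take $G\in\B_a$ with $G(z)=1$ and $\|G\|\le1/2$, and set
\[
F(t):=\frac{\widehat b(t-z)-G(t)}{t-z}.
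\]
Since $\widehat b(-iy)\ge1$ and $|G(\gamma)|\le1/2$, we have $\|F\|\ge|F(\gamma)|\ge1/(2y)$. Also $\|(t-z)F\|\ll\sqrt{\log T}$. This proves \eqref{eq:quasi}.

By \eqref{eq:low2}, we may take $y=4\exp(-\Phi_T(\gamma)/(C\log T))$ in \eqref{eq:quasi}, which gives \eqref{eq:d1}. If $\gamma$ is simple, the product formula for $\Xi$ gives
\[
|\Xi(\gamma+iy)|\ge y|\Xi'(\gamma)|\gg y\,e^{-\pi|\gamma|/4}|\zeta'(1/2+i\gamma)|.
\]
By \eqref{eq:low}, we may then take $y=T^Ce^{-\Phi_T(\gamma)/2}/|\zeta'(1/2+i\gamma)|$. This gives \eqref{eq:d2}. \hfill$\Box$

\section{Proof of Theorem \ref{thm3}}\label{sec5}

\subsection{Sufficiency of the spacing condition}

Assume (c). Let $Z$ consist of the numbers $\pm\tilde\gamma_j$ for the indices $j$ not counted in (c). Proposition \ref{prop:up} applies with $\kappa=1$. After decreasing $\eta$, it gives
\begin{equation}\label{eq:up}
\log J_a(z)\le\Phi_T(x)+O(T^{1-\eta})\qquad(|x|\le3T,\ |y|\le1).
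\end{equation}
Assertion (a) follows from Theorem \ref{thm1} and \eqref{eq:EJ} with $\delta=1/T$. Assertion (b) follows from \eqref{eq:R} and Lemma \ref{lem:weyl}.

All but $O(T^{1-\eta})$ zeros with $|\gamma|\le2T$ are simple and at distance at least $\exp(-O(T^{1-\eta}))$ from the others. For these, \eqref{eq:prod} gives $\log|\zeta'(1/2+i\gamma)|\ge-O(T^{1-\eta}\log T)$. So \eqref{eq:d2} gives the upper bound in \eqref{eq:d3}, with a smaller $\eta$.

For the lower bound, let $F$ be the transform of a test function on $(-a,a)$, and put $G=(t-\gamma)F$. At zeros with $|\gamma'-\gamma|\ge1$ we have $|F(\gamma')|\le|G(\gamma')|$. At the $O(\log T)$ remaining zeros, we use the maximum principle on the disk $|z-\gamma|\le1$ together with \eqref{eq:up}. This yields
\[
\|(t-\gamma)F\|\ge d\,\|F\|,\qquad d=\exp\bigl(-\Phi_T(\gamma)/2-CT^{1-\eta}\bigr).
\]
By Krein's theorem \cite{Kr47}, a densely defined symmetric operator $S$ with $\|(S-\gamma)f\|\ge d\|f\|$ has a self-adjoint extension with no spectrum in $(\gamma-d,\gamma+d)$. Hence $d_a(\gamma)\ge d$, and \eqref{eq:d3} is proved.

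\subsection{A positive harmonic function}

Assertion (a) implies, by \eqref{eq:asym} and \eqref{eq:EJ}, that
\begin{equation}\label{eq:hyp}
\log J_a(0)\le T+O(T^{1-\eta})
\end{equation}
for some $\eta\in(0,1)$. Assertion (b) implies the same, by Lemma \ref{lem:weyl} and $J_a(0)\le J_a(i)$. It remains to deduce (c) from \eqref{eq:hyp}. We first transport \eqref{eq:hyp} from the origin to the point $T$.

By Proposition \ref{prop:low} and \eqref{eq:dag}, the function
\[
u(z):=\log\bigl(T^CJ_a(0)\bigr)+2\log\Bigl|\frac{zW_a(z)}{\Xi(z)G_a(z)}\Bigr|
\]
is nonnegative for $y>1$. It is harmonic there, since $G_a\ne0$ by Lemma \ref{lem:bessel}(i). The inequalities $t_{a,n}\ge\gamma_n$ give $W_a(iy)\le\Xi(iy)/\Xi(0)$, and Lemma \ref{lem:bessel}(iii) gives
\begin{equation}\label{eq:Giy}
2\log G_a(iy)\ge T-y^2/T-O(\log T)\qquad(0\le y\le T/2).
\end{equation}
Thus $u(iy)\ll T^{1-\eta}$ for $y=T^{1-\eta/2}$. Harnack's inequality in the half-plane $y>1$ then gives $u(iT)\ll T^{1-\eta/2}$. Put $h:=T^{1-\eta/5}$. A second application of Harnack's inequality gives
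\begin{equation}\label{eq:u}
u(x+ih)\ll(T/h)\,u(iT)\ll hT^{-\eta/10}\qquad(|x|\le2T).
\end{equation}

Now let $|x-T|\le h+2$, so that $\Phi_T(x)\ll h$. Stirling's formula and Lemma \ref{lem:bessel}(i) give $|\Xi G_a|(x+ih)\le\exp(O(h\log T))$. By \eqref{eq:dag} and \eqref{eq:u}, for $|y|\le1$,
\begin{equation}\label{eq:edge}
J_a(x+iy)\le J_a(x+ih)\le e^{u(x+ih)}|\Xi G_a|^2(x+ih)\le\exp(O(h\log T)).
\end{equation}

\subsection{Close zeros cause a deficit of eigenvalues}

Consider the signed measure $D:=\mu-\sum_{t\in\Gamma_{a,\pi}}\delta_t$, and put $X_0:=[T-h,T+h]$. Let $n$ be the number of $j$ such that $\tilde\gamma_j,\tilde\gamma_{j+1}\in X_0$ and $\tilde\gamma_{j+1}-\tilde\gamma_j\le\exp(-h\log^2T)$. We claim that
\begin{equation}\label{eq:D}
D(X)\ge-1\ \text{ for every bounded interval }X,\qquad D(X_0)\ge n-O(\log T).
\end{equation}

It suffices to treat closed intervals. Suppose that $X=[x_0-\ell,x_0+\ell]$ contains $k\ge2$ eigenvalues. The functions
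\[
F(z)=W_a(z)\,p(z)\prod_{t\in X\cap\Gamma_{a,\pi}}(z-t)^{-1},
\]
where $p$ is a polynomial of degree at most $k-2$, form a space of dimension $k-1$. They satisfy $F,zF\in\B_a$ and vanish on $\Gamma_{a,\pi}\setminus X$. By \eqref{eq:pars},
\begin{equation}\label{eq:conc}
\|(z-x_0)F\|\le\ell\,\|F\|.
\end{equation}
If $k-1>\mu(X)$, some such $F\ne0$ vanishes on $\Gamma\cap X$. Computing the norms with $\mu$ then contradicts \eqref{eq:conc}. This proves the first inequality in \eqref{eq:D}.

Now take $X=X_0$ and put $X_1:=[T-h-1,T+h+1]$. From the list of zeros in $X_1$, with multiplicity, delete the $n$ entries $\tilde\gamma_{j+1}$ counted above. If $k-1>\mu(X_1)-n$, some $F$ with $\|F\|=1$ vanishes at all the remaining entries. Each deleted entry is within $n\exp(-h\log^2T)$ of a remaining one. By \eqref{eq:edge} and Cauchy's estimate, $|F'|\le\exp(O(h\log T))$ on $X_1$. Hence $\int_{X_1}|F|^2d\mu\le1/(h+1)$, and
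\[
\|(z-T)F\|^2\ge(h+1)^2\Bigl(1-\frac1{h+1}\Bigr)>h^2.
\]
This contradicts \eqref{eq:conc}. Therefore $k-1\le\mu(X_1)-n$, which completes the proof of \eqref{eq:D}.

\subsection{Completion of the proof}

Put $v:=2\log|\Xi/W_a|$. The product formulas give
\[
v(T+2ih)-v(T+ih)=\int\log\frac{(t-T)^2+4h^2}{(t-T)^2+h^2}\,dD(t).
\]
The integrand lies in $(0,\log4]$ and is at least $\log(5/2)$ on $X_0$, and its superlevel sets are intervals. By \eqref{eq:D}, every bounded interval containing $X_0$ has $D$-measure at least $n-O(\log T)$. Integrating over the levels, we find that the right-hand side is at least $n\log(5/2)-O(\log T)$.

On the other hand, the definition of $u$ and the inequality $u\ge0$ give
\[
v(T+2ih)-v(T+ih)\le u(T+ih)+2\log\Bigl|\frac{G_a(T+ih)}{G_a(T+2ih)}\Bigr|+O(1).
\]
By Lemma \ref{lem:bessel}(i) and (iii), the second term is at most $O(h^{3/2}T^{-1/2}+\log T)$. Together with \eqref{eq:u}, this yields $n\ll hT^{-\eta/10}$.

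Here $T$ is an arbitrary large number. Cover $[U,2U]$ by the middle halves of $O(U^{\eta/5})$ intervals of the form $X_0$. It follows that there are $O(U^{1-\eta/10})$ indices $j$ with $\tilde\gamma_j\in[U,2U]$ and $\tilde\gamma_{j+1}-\tilde\gamma_j\le\exp(-\tilde\gamma_j^{\,1-\eta/10})$. Summing over dyadic ranges proves (c). \hfill$\Box$

\section{Proof of Theorem \ref{thm4}}\label{sec6}

Since $t_{a,n}\ge\gamma_n$, for $y>0$ we have
\[
\frac{\Xi(iy)}{\Xi(0)W_a(iy)}\ge\prod_{\gamma>0}\Bigl(1+\frac{y^2}{\gamma^2}\Bigr)^{m_\gamma-1}\ge2^{N^*(y)}.
\]
Combining this with Proposition \ref{prop:low}, \eqref{eq:dag} and \eqref{eq:EJ}, we obtain
\[
N^*(y)\log4\le\log\frac1{\E(a)}-2\log G_a(iy)+O(\log T).
\]
Fix a small $\epsilon>0$. Under the first hypothesis, take $y=T^{1+\epsilon}$. The first term of the power series gives $I_\alpha(c)\ge(c/2\alpha)^\alpha$ for $\alpha\ge1$, so $N^*(y)\ll\epsilon\,y\log y+y$ for large $y$. Under the second hypothesis, take $y=\epsilon T$. Then \eqref{eq:Giy} gives $N^*(y)\le\epsilon y+o(y)$. In both cases $y$ ranges over all large numbers and $\epsilon$ is arbitrary, so the theorem follows. \hfill$\Box$

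\end{document}
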